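\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\maxtlint}{Max-2Lin(2)}
\newcommand{\boolk}{\mathbb{F}_2^k}
\newcommand{\Fk}{\mathcal{F}_k}
\newcommand{\signs}{\{1,-1\}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\affine}{affine}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rsinf}{rs_\infty}

\title{A Direct Proof of the NP-Hardness Approximation Curve\\ for Max-2Lin(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
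An instance of \maxtlint{} is a system of parity equations with two variables
each, and its value is the largest fraction of them that can hold at once.
Martinsson defined a curve $s(c)$ by a linear program and proved that it is
NP-hard to tell value at least $c-\varepsilon$ from value at most
$s(c)+\varepsilon$. His proof starts from Chan's theorem on Hadamard predicates,
lifts a fixed gadget to ever larger ones, and shows that a leaky flow can be
repaired in the limit.

We give a short proof of the same theorem, and of its general form for arbitrary
gadgets, directly from Label Cover. The gadget is used as it is. There is no
lifting, no repair of flows and no appeal to Chan's theorem. The analysis needs
only a second order Taylor expansion, Parseval's identity and the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

In a maximum constraint satisfaction problem one looks for an assignment that
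satisfies as large a fraction as possible of a weighted list of constraints.
This fraction is the \emph{value} of the instance. In \maxtlint{}, written
multiplicatively, the variables take values in $\signs$ and each constraint has
the form $X=X'$ or $X=-X'$. Allowing only the second form gives Max-Cut.
Minimising the violated fraction gives Min-2Lin(2)-deletion.

\subsection{History of \maxtlint{}}

Goemans and Williamson~\cite{GW} approximated these maximisation problems within
a factor of about $0.878$. Under the Unique Games Conjecture (UGC) this factor
is optimal~\cite{KKMO,MOO}, and O'Donnell and Wu~\cite{OW} determined the whole
approximation curve under the same assumption.

Unconditional results were for a long time obtained from gadgets.
H{\aa}stad~\cite{Has} reached the factor $11/12$ with a gadget of Trevisan et
al.~\cite{TSSW}. H{\aa}stad et al.~\cite{HHMOW} reduced instead from the
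$(2^k-1)$-ary Hadamard predicate with $k=3$, relying on Chan's hardness theorem
for it~\cite{Chan}. Wiman~\cite{Wiman} handled $k=4$ by certifying the soundness
of a gadget with flows. Martinsson~\cite{Mar} then showed that the flows may be
allowed to leak, provided that certain averages of the leaks vanish. Optimising
over gadgets and such flows gives his curve $s(c)$.

Recent preprints of OpenAI go beyond this curve. They present proofs of UGC
itself~\cite{OAIa}, of optimal hardness for Max-Cut~\cite{OAIb}, and of hardness
of the deletion problem within every constant~\cite{OAIc}. These arguments are
far more involved than the one below. The first two rest on the Grassmann
expansion theorem, and the third concerns values close to $1$. We use none of
them.

\subsection{Our results and comparison to previous proofs}

We give a new proof of the main theorem of~\cite{Mar}.

\begin{theorem}\label{thm:curve}
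Let $s$ be Martinsson's curve (Definition~\ref{def:curve}). For all
$c\in[1/2,1]$ and $\varepsilon>0$ there is a polynomial time reduction from 3SAT
to \maxtlint{} with the following properties.
\begin{description}
\item[Completeness] A satisfiable formula gives an instance of value at least
$c-\varepsilon$.
\item[Soundness] An unsatisfiable formula gives an instance of value at most
$s(c)+\varepsilon$.
\end{description}
\end{theorem}

We also prove the general statement behind it, which covers every $k$ and every
gadget (Theorem~\ref{thm:main}). The curve is defined as the optimum of a linear
program (LP), and the proof does not require solving it. Its numerical values
come from Martinsson's computation, which we have not repeated. His point
$c=\frac{590174949}{639271832}$, $s(c)=\frac{141533171}{159817958}$ gives the
following ratio $(1-s(c))/(1-c)$.

\begin{corollary}
Min-2Lin(2)-deletion is NP-hard to approximate within any factor smaller than
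$\frac{73139148}{49096883}\approx1.48969$.
\end{corollary}

The proof in~\cite{Mar} has five stages. A gadget and its flow are lifted from
dimension $k$ to a large dimension $k'$ by averaging over affine embeddings. A
second moment estimate shows that the total leak tends to $0$ as $k'\to\infty$.
The Max-Flow Min-Cut Theorem turns the lifted flow into a feasible one. Chan's
theorem reduces Label Cover to the Hadamard predicate of arity $2^{k'}-1$.
Finally, the reduction of~\cite{HHMOW} applies the lifted gadget to that
predicate.

Our proof drops the first three stages and replaces the last two by a single
reduction, in which $k$ stays fixed. The only hardness result we assume is that
of Label Cover, which is also where Chan's proof begins.

Several ingredients are borrowed. Gadgets indexed by Boolean functions come
from~\cite{TSSW,HHMOW}, and the flow certificates from~\cite{Wiman,Mar}. Playing
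one round for each primary variable, in which that variable alone gets the
projected side of an edge, is Chan's direct sum construction~\cite{Chan}.
Folding is from~\cite{BGS}, and decoding labels from Fourier coefficients is
from~\cite{Has}. Lemma~\ref{lem:taylor} is a simple variant of the decoupling
arguments of O'Donnell and Wright~\cite{OWr}, Wenner~\cite{Wen} and
Chan~\cite{Chan}, which descend from~\cite{MOO}. What we add is the treatment of
the auxiliary variables, described next.

\subsection{Outline of proof}

A gadget has a node for each Boolean function $f$ on $\boolk$. The nodes
$\pm\chi_\alpha$ are primary and the others are auxiliary. In a classical gadget
reduction every constraint gets private auxiliary variables, so an adversary can
set them knowing the values $g(\alpha)$ of all the primary nodes $\chi_\alpha$.

We share the auxiliary variables instead. The variable at node $f$ is indexed
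only by a noisy copy of the queries that lie in $\affine(f)$, the affine span of
the Fourier support of $f$. By Fourier inversion this is enough for an honest
assignment. In the soundness case we show that the variable is almost
uncorrelated with every monomial in $g$ that contains some $g(\alpha)$ with
$\alpha\notin\affine(f)$. Martinsson's condition on flows says exactly that the
leak at $f$ is a combination of such monomials. So the usual one-line proof that
a cut is at least as large as a flow goes through in expectation.

\subsection{Organisation of paper}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:red} gives the
reduction and analyses it using one key lemma, Lemma~\ref{lem:key}.
Section~\ref{sec:curve} deduces Theorem~\ref{thm:curve}. The key lemma is proved
in Appendix~\ref{app:key}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\geqslant2$ is a fixed integer and $K=2^k$.

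\subsection{Boolean functions}

Let $\Fk$ be the set of functions $\boolk\to\signs$, and let
$\chi_\alpha(y)=(-1)^{\alpha\cdot y}$. Each $f\in\Fk$ has a Fourier expansion
$f=\sum_\alpha\hat f_\alpha\chi_\alpha$. A \emph{flat} is a non-empty affine
subspace of $\boolk$, and $\affine(f)$ is the smallest flat containing
$\{\alpha:\hat f_\alpha\neq0\}$. We call $f$ \emph{primary} if
$f=\pm\chi_\alpha$ for some $\alpha$, and \emph{auxiliary} otherwise. Thus $f$
is primary exactly when $\affine(f)$ is a single point.

Let $H=\{\sigma\chi_y:\sigma\in\signs,\ y\in\boolk\}$, a group under pointwise
multiplication. For a flat $S$, let $H_S$ be the group of restrictions $z|_S$
with $z\in H$.

\begin{proposition}\label{prop:code}
\leavevmode
\begin{enumerate}
\item[(a)] If $f\in\Fk$ and $z=\sigma\chi_y$, then
$\sum_{\alpha\in\affine(f)}\hat f_\alpha z(\alpha)=\sigma f(y)$.
\item[(b)] Let $S$ be a flat, let $\alpha\notin S$ and let $z$ be uniform in
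$H$. Conditioned on either value of $z(\alpha)$, the restriction $z|_S$ is
uniform in $H_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the Fourier expansion of $f$ at $y$. For (b), the restriction is
uniform without conditioning, since $z\mapsto z|_S$ is a homomorphism onto
$H_S$. Some element of $H$ equals $1$ on $S$ and $-1$ at $\alpha$. Multiplying
by it flips $z(\alpha)$ and preserves $z|_S$, so the conditioning has no effect.
\end{proof}

\subsection{Label Cover}

A Label Cover instance with label sets $[R]$ and $[L]$ is a bipartite graph in
which every edge $(u,v)$ carries a map $\pi:[R]\to[L]$. A labelling $\lambda$
gives each left vertex $u$ a label in $[R]$ and each right vertex $v$ a label in
$[L]$. It satisfies the edge if $\pi(\lambda(u))=\lambda(v)$. The value of the
instance is the largest fraction of edges satisfied by a labelling. The PCP
theorem and parallel repetition give the following.

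\begin{theorem}[\cite{AS,ALMSS,Raz}]\label{thm:lc}
For every $\delta>0$ there are integers $R,L$ and a polynomial time reduction
from 3SAT to Label Cover with label sets $[R]$ and $[L]$, under which
satisfiable formulas give value $1$ and unsatisfiable formulas give value at
most $\delta$.
\end{theorem}

\subsection{Gadgets and infinity relaxed soundness}

The next two definitions are those of~\cite{Mar}.

\begin{definition}
A \emph{gadget} is a probability distribution $G$ on unordered pairs
$\{f_1,f_2\}\subseteq\Fk$, with $G(f_1,f_2)=0$ when $f_1=\pm f_2$. Its
\emph{completeness} is $c(G)=\Pr[f_1(y)=f_2(y)]$, where $\{f_1,f_2\}\sim G$ and
$y\in\boolk$ is uniform and independent of the pair.
\end{definition}

\begin{definition}
For $w:\Fk^3\to\mathbb{R}_{\geqslant0}$ and $f,g\in\Fk$, write
\[
D_f(g)=\sum_{f'\in\Fk}\bigl(w(f,f',g)-w(f',f,g)\bigr),
\qquad
\val_g(w)=\sum_{\alpha\in\boolk}D_{g(\alpha)\chi_\alpha}(g).
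\]
So $D_f(g)$ is the net outflow from $f$ in the flow indexed by $g$. We call $w$
an \emph{infinity relaxed flow} of $G$ if
\begin{align}
w(f_1,f_2,g)+w(f_2,f_1,g)&\leqslant G(f_1,f_2)
&&\text{for all }f_1,f_2,g,\label{eq:cap}\\
\sum_{g'\,:\,g'=g\text{ on }\affine(f)}D_f(g')&=0
&&\text{for all $g$ and all auxiliary }f.\label{eq:cons}
\end{align}
Let $\val(w)$ be the uniform average of $\val_g(w)$ over $g\in\Fk$. The
\emph{infinity relaxed soundness} of $G$ is $\rsinf(G)=1-\max_w\val(w)$, where
$w$ ranges over these flows.
\end{definition}

\section{Infinity relaxed soundness from Label Cover}\label{sec:red}

Fix a gadget $G$, a rational noise rate $\eta\in(0,1)$ and a Label Cover
instance. We construct a \maxtlint{} instance $\mathcal I$ by describing how to
sample one of its equations.

\subsection{The reduction}

\paragraph{Rounds.}
We play $K$ independent rounds, one for each $\beta\in\boolk$. Round $\beta$
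goes as follows.
\begin{enumerate}
\item Choose a uniform edge $(u,v)$, with map $\pi$, and a uniform
$x\in\signs^L$.
\item Independently for each $j\in[R]$, choose $z_j\in H$ uniformly subject to
$z_j(\beta)=x(\pi(j))$.
\item Send a message to every flat. The flat $\{\beta\}$ receives $(v,x)$. Every
other flat $S$ receives $u$ and a noisy copy of $(z_j|_S)_{j\in[R]}$, in which
each entry is replaced with probability $\eta$ by a uniform element of $H_S$.
The noise is independent between entries and between flats.
\end{enumerate}
The \emph{view} $Q_S$ is the list of the $K$ messages received by $S$, indexed
by the rounds.

\paragraph{Variables.}
For each auxiliary $f$ and each possible view $Q$ of $\affine(f)$ there is a
variable $X_f(Q)$. For each $\alpha\in\boolk$ and each possible view $Q$ of
$\{\alpha\}$ there is a variable $X_\alpha(Q)$. The latter are \emph{folded}: if
$Q'$ arises from $Q$ by changing the message $(v,x)$ of round $\alpha$ to
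$(v,-x)$, then we keep only one of $X_\alpha(Q)$ and $X_\alpha(Q')$, and the
other denotes its negation.

\paragraph{Equations.}
After playing the rounds, attach a literal to every function in $\Fk$ by
\[
\ell(\pm\chi_\alpha)=\pm X_\alpha(Q_{\{\alpha\}}),
\qquad
\ell(f)=X_f(Q_{\affine(f)})\quad\text{for auxiliary }f.
\]
Sample $\{f_1,f_2\}\sim G$ independently of the rounds, and output the equation
$\ell(f_1)=\ell(f_2)$. Its two variables are distinct because $f_1\neq\pm f_2$.

\subsection{Completeness}

\begin{proposition}\label{prop:comp}
If the Label Cover instance has value $1$, then $\mathcal I$ has value at least
$c(G)-2K\eta$.
\end{proposition}

\begin{proof}
Let $\lambda$ satisfy every edge. Given a view $Q$ of a flat $S$, read one
element of $H_S$ from each message. From a message containing $u$, read entry
number $\lambda(u)$. From a message $(v,x)$, read $x(\lambda(v))$; here $S$ is a
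point and we identify $H_S$ with $\signs$. Let $z_Q\in H_S$ be the product of
the $K$ elements read, and assign
\[
X_\alpha(Q)=z_Q(\alpha),
\qquad
X_f(Q)=\sum_{\alpha\in\affine(f)}\hat f_\alpha z_Q(\alpha).
\]
The first formula respects folding. The second gives a value in $\signs$ by
Proposition~\ref{prop:code}(a).

Now play the rounds. In each of them $z_{\lambda(u)}$ is uniform in $H$, so the
product $z=\sigma\chi_y$ of these $K$ independent elements is uniform too. In
round $\beta$ we have $x(\lambda(v))=z_{\lambda(u)}(\beta)$, since the edge is
satisfied. Hence $z_{Q_S}=z|_S$ unless noise hit one of the at most $K$ entries
read from $Q_S$. So, except with probability $2K\eta$,
Proposition~\ref{prop:code}(a) gives $\ell(f_1)=\sigma f_1(y)$ and
$\ell(f_2)=\sigma f_2(y)$. Finally, $f_1(y)=f_2(y)$ with probability $c(G)$.
\end{proof}

\subsection{Soundness}

Our key lemma says that the variable at $\alpha$ is almost uncorrelated with any
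product of functions of views that avoid $\alpha$. Its proof is in
Appendix~\ref{app:key}.

\begin{lemma}\label{lem:key}
Suppose that the Label Cover instance has value at most $\delta$. Let
$\alpha\in\boolk$, let $S_1,\dots,S_m$ be distinct flats not containing
$\alpha$, and let $A_1,\dots,A_m$ be $\signs$-valued functions. Then every
assignment to $\mathcal I$ satisfies
\[
\Bigl|\E\Bigl[X_\alpha(Q_{\{\alpha\}})\prod_{i=1}^mA_i(Q_{S_i})\Bigr]\Bigr|
\leqslant\frac{m^2\sqrt\delta}{\eta}.
\]
\end{lemma}

\begin{proposition}\label{prop:sound}
If the Label Cover instance has value at most $\delta$, then $\mathcal I$ has
value at most $\rsinf(G)+CK^2\sqrt\delta/\eta$, where $C$ depends only on $G$.
\end{proposition}

\begin{proof}
Let $w$ be an infinity relaxed flow with $\val(w)=1-\rsinf(G)$, and fix an
assignment to $\mathcal I$. The rounds determine the signs
$g(\alpha)=\ell(\chi_\alpha)$ and the bits $b(f)=(1+\ell(f))/2$. Note that
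$b(g(\alpha)\chi_\alpha)=1$ and $b(-g(\alpha)\chi_\alpha)=0$. Given the rounds,
the probability that the equation is violated is
\begin{align}
\sum_{\{f_1,f_2\}}G(f_1,f_2)\,|b(f_1)-b(f_2)|
&\geqslant\sum_{(f_1,f_2)}w(f_1,f_2,g)\bigl(b(f_1)-b(f_2)\bigr)\notag\\
&=\sum_fb(f)D_f(g)
=\val_g(w)+\sum_{f\text{ auxiliary}}b(f)D_f(g),\label{eq:cut}
\end{align}
where the inequality follows from~\eqref{eq:cap}.

Expand the functions $g\mapsto\val_g(w)$ and $g\mapsto D_f(g)$ in the monomials
$g^I=\prod_{\alpha\in I}g(\alpha)$, $I\subseteq\boolk$. Let $C$ be the sum of
the absolute values of all their coefficients. The constant term of $\val_g(w)$
is $\val(w)$. For auxiliary $f$, condition~\eqref{eq:cons} makes $D_f$
orthogonal, under the uniform measure on $\Fk$, to every function of
$g|_{\affine(f)}$. So $D_f$ contains only monomials with
$I\not\subseteq\affine(f)$.

Put $\gamma=K^2\sqrt\delta/\eta$. With expectations taken over the rounds,
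Lemma~\ref{lem:key} gives
\[
|\E[g^I]|\leqslant\gamma\quad\text{if }I\neq\varnothing,
\qquad
|\E[\ell(f)g^I]|\leqslant\gamma\quad\text{if $f$ is auxiliary and }
I\not\subseteq\affine(f).
\]
For the first bound, take any $\alpha\in I$ and the flats $\{\beta\}$ with
$\beta\in I\setminus\{\alpha\}$. For the second, take
$\alpha\in I\setminus\affine(f)$ and add the flat $\affine(f)$, which differs
from the others because it is not a point. In the second case the two bounds
together give $|\E[b(f)g^I]|\leqslant\gamma$. Therefore the expectation
of~\eqref{eq:cut} is at least $\val(w)-C\gamma=1-\rsinf(G)-C\gamma$.
\end{proof}

Choosing the parameters now yields the general form of Martinsson's theorem.

\begin{theorem}\label{thm:main}
For every $k\geqslant2$, every gadget $G$ on $\Fk$ and every $\varepsilon>0$
there is a polynomial time reduction from 3SAT to \maxtlint{} with the following
properties.
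\begin{description}
\item[Completeness] A satisfiable formula gives an instance of value at least
$c(G)-\varepsilon$.
\item[Soundness] An unsatisfiable formula gives an instance of value at most
$\rsinf(G)+\varepsilon$.
\end{description}
\end{theorem}

\begin{proof}
Choose $\eta$ with $2K\eta\leqslant\varepsilon/2$, and then $\delta$ with
$CK^2\sqrt\delta/\eta\leqslant\varepsilon/2$. Apply Theorem~\ref{thm:lc},
construct $\mathcal I$, and use Propositions~\ref{prop:comp}
and~\ref{prop:sound}. If $G$ has irrational weights, sample $\{f_1,f_2\}$ from a
rational gadget within total variation distance $\varepsilon/2$ of $G$. This
moves the value by at most $\varepsilon/2$. The experiment picks $K$ edges and
otherwise has a constant number of outcomes, so all equations and their weights
can be listed in polynomial time.
\end{proof}

\section{The curve \texorpdfstring{$s(c)$}{s(c)}}\label{sec:curve}

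Minimising $1-\val(w)$ over pairs $(G,w)$ subject to \eqref{eq:cap},
\eqref{eq:cons} and $c(G)=c$ is an LP. To make it small enough for a computer
when $k=4$, Martinsson modifies it in two ways~\cite[Appendix~E]{Mar}. The LP is
\emph{restricted}, meaning that $G$ must be supported on a fixed list of pairs.
Which list is used does not matter here. It is also \emph{compressed}, in the
following sense.

Condition~\eqref{eq:cons} is ordinary conservation of flow in a multigraph whose
nodes are the pairs $(f,g|_{\affine(f)})$. For each $\{f_1,f_2\}$ and each $g$
there is an edge of capacity $G(f_1,f_2)$ between the two corresponding nodes.
The maps $f(y)\mapsto\pm\chi_\beta(y)f(My+y_0)$, with $M$ invertible, permute
the Fourier coefficients of $f$ affinely and with signs. They act on the nodes
if the same signed permutation is applied to the values of $g$. In the
compressed LP, $G$ is invariant under these maps and each orbit of nodes is
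contracted to one node.

\begin{definition}[\cite{Mar}]\label{def:curve}
For $c\in[1/2,15/16]$, let $s(c)$ be the optimum of the restricted compressed LP
with $k=4$. For $c\in(15/16,1]$, let $s(c)=1-16(1-c)\bigl(1-s(15/16)\bigr)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $c\leqslant15/16$ and take an optimal solution, with gadget $G$. Divide the
flow from one orbit to another among the edges joining them, in proportion to
their capacities. This respects~\eqref{eq:cap} and keeps the value of the flow.
The result is invariant, so all nodes in an orbit have the same net outflow.
For auxiliary $f$ these outflows sum to zero, so each is zero
and~\eqref{eq:cons} holds. Thus $c(G)=c$ and $\rsinf(G)\leqslant s(c)$, and
Theorem~\ref{thm:main} applies.

For $c>15/16$, put $\theta=16(1-c)$. Scale the weights of the instance for
$15/16$ by $\theta$, and add one equation of weight $1-\theta$ on two new
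variables. A value $\nu$ becomes $1-\theta(1-\nu)$. This sends $15/16$ to $c$
and $s(15/16)$ to $s(c)$, and it does not increase the error $\varepsilon$.
\end{proof}

\section{Conclusions}

Infinity relaxed soundness was introduced to bound the soundness of a sequence
of growing gadgets. We have seen that it also bounds the soundness of one
reduction built on the original gadget. In that reduction,
condition~\eqref{eq:cons} has a direct meaning: the flow at $f$ need only be
conserved on average over the primary values outside the flat seen by $f$. Like
the analyses in~\cite{Wiman,Mar}, ours makes no use of folding at the auxiliary
nodes. We do not know how much could be gained from it.

\appendix

\section{Proving the key lemma}\label{app:key}

We first bound the correlation on a single edge, and then turn that bound into a
labelling. For a random variable $Z$ we write $\|Z\|=(\E Z^2)^{1/2}$.

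\subsection{A decoupling inequality}

Let $h:\signs^L\to\mathbb R$ have mean zero. For $t\in[L]$, let $h_t$ be the
part of its Fourier expansion formed by the monomials whose largest index is
$t$. Then $h=\sum_th_t$ and $\|h\|^2=\sum_t\|h_t\|^2$, and $h_t(x)$ equals
$x(t)$ times a function of $x(1),\dots,x(t-1)$.

In the next lemma, $Y_1,\dots,Y_m$ may depend on one another, and together they
may determine $x$.

\begin{lemma}\label{lem:taylor}
On a finite probability space, let the \emph{blocks}
$(x(t),Y_1(t),\dots,Y_m(t))$, $t\in[L]$, be independent. Suppose that $x$ is
uniform in $\signs^L$ and, for each $i$ separately, independent of
$Y_i=(Y_i(t))_{t\in[L]}$. Let $h=h(x)$ have mean zero and let $F_i=F_i(Y_i)$
take values in $[-1,1]$. Write $\E_t$ for averaging over block $t$. Then
\[
\Bigl|\E\Bigl[h\prod_{i=1}^mF_i\Bigr]\Bigr|
\leqslant m\sum_{i=1}^m\sum_{t=1}^L\|h_t\|\,\|F_i-\E_tF_i\|^2 .
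\]
\end{lemma}

\begin{proof}
Fix $t$, and put $\mu_i=\E_tF_i$ and $d_i=F_i-\mu_i$. Both are functions of
$Y_i$. On $[-1,1]^m$ the polynomial $\xi_1\cdots\xi_m$ has mixed second
derivatives bounded by $1$, and its pure second derivatives vanish. So Taylor's
theorem gives
\[
\prod_iF_i=\prod_i\mu_i+\sum_id_i\prod_{j\neq i}\mu_j+r,
\qquad
|r|\leqslant\sum_{i<j}|d_id_j|\leqslant m\sum_id_i^2 .
\]
Condition on all blocks other than $t$. Then every $\mu_i$ is a constant, $h_t$
is a constant times the uniform sign $x(t)$, and $d_i$ is a function of
$Y_i(t)$, which is independent of $x(t)$. Hence every term except $r$ is
orthogonal to $h_t$. It follows that
\[
\Bigl|\E\Bigl[h_t\prod_iF_i\Bigr]\Bigr|
=|\E[h_tr]|
\leqslant m\sum_i\E\bigl[|h_t|\,d_i^2\bigr]
=m\sum_i\E|h_t|\cdot\E d_i^2
\leqslant m\sum_i\|h_t\|\,\|d_i\|^2 ,
\]
where the expectation factors because $x$ and $Y_i$ are independent. Now sum
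over $t$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:key}}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
It suffices to prove the bound with all rounds other than $\alpha$ fixed,
including their noise. Let $u,v,\pi,x,z_j$ refer to round $\alpha$. Then
$X_\alpha(Q_{\{\alpha\}})=h^v(x)$ for a function $h^v:\signs^L\to\signs$
determined by $v$. By folding, $h^v$ is odd and so has mean zero. Likewise,
$A_i(Q_{S_i})$ is a function $A_i^u:H_{S_i}^R\to\signs$, determined by $u$,
applied to a noisy copy of $Y_i=(z_j|_{S_i})_{j\in[R]}$. Let $F_i^u(Y_i)$ be its
average over the noise. Distinct flats have independent noise, so the quantity
to be bounded is
\[
\Delta=\Bigl|\E\Bigl[h^v(x)\prod_iF_i^u(Y_i)\Bigr]\Bigr|.
\]

For a fixed edge, put $Y_i(t)=(z_j|_{S_i})_{j\in\pi^{-1}(t)}$. The blocks
$(x(t),Y_1(t),\dots,Y_m(t))$ are independent. Since $\alpha\notin S_i$,
Proposition~\ref{prop:code}(b) shows that $Y_i$ is uniform in $H_{S_i}^R$ for
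every value of $x$. So Lemma~\ref{lem:taylor} applies on each edge, and
\begin{equation}\label{eq:delta}
\Delta\leqslant m\sum_{i=1}^m\E_{(u,v)}\sum_t\|h^v_t\|\,\|F_i^u-\E_tF_i^u\|^2 .
\end{equation}

Fix $i$, and expand $A_i^u=\sum_\psi a^u_\psi\psi$ in the characters of the
group $H_{S_i}^R$. These are real, as every group element squares to $1$. Let
$\supp\psi\subseteq[R]$ be the set of coordinates on which $\psi$ is
non-trivial. Label the vertices independently at random as follows.
\begin{itemize}
\item A right vertex $v$ gets the label $t$ with probability $p_t=\|h^v_t\|^2$.
\item A left vertex $u$ picks $\psi$ with probability $(a^u_\psi)^2$ and gets a
uniform label from $\supp\psi$, or the label $1$ if this set is empty.
\end{itemize}
Both are probability distributions by Parseval's identity. For an edge $(u,v)$,
let $q_t$ be the probability that $\pi$ maps the label of $u$ to $t$. The edge
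is satisfied with probability $\sum_tp_tq_t$, and therefore
$\E_{(u,v)}\sum_tp_tq_t\leqslant\delta$.

Averaging over the noise multiplies $\psi$ by $(1-\eta)^{|\supp\psi|}$. The
operator $\E_t$ sends $\psi$ to zero if $t\in\pi(\supp\psi)$, and fixes it
otherwise. Since $(1-\eta)^{2n}\leqslant e^{-\eta n}\leqslant1/(\eta n)$ for
$n\geqslant1$,
\[
\|F_i^u-\E_tF_i^u\|^2
=\sum_{\psi\,:\,t\in\pi(\supp\psi)}(1-\eta)^{2|\supp\psi|}(a^u_\psi)^2
\leqslant\frac1\eta\sum_{\psi\,:\,t\in\pi(\supp\psi)}
\frac{(a^u_\psi)^2}{|\supp\psi|}
\leqslant\frac{q_t}{\eta}.
\]
By Cauchy--Schwarz and $\sum_tq_t=1$, the $i$th term of the sum
in~\eqref{eq:delta} is thus at most
\[
\frac1\eta\E_{(u,v)}\sum_tq_t\sqrt{p_t}
\leqslant\frac1\eta\Bigl(\E_{(u,v)}\sum_tq_tp_t\Bigr)^{1/2}
\leqslant\frac{\sqrt\delta}{\eta}.
\]
Hence $\Delta\leqslant m^2\sqrt\delta/\eta$.
\end{proof}

\end{document}
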